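\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\title{Point Multipoles of Arbitrary Order as Limits of Smooth Flows in 2-Dimensional Ideal Hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textit{keywords: ideal hydrodynamics, point vortex, point multipole, averaging}

\begin{abstract}
It is proved that point vorticity multipoles of every order occur as limits of smooth solutions of the two-dimensional Euler equation. Each multipole is carried and deformed by the velocity of the others and does not act on itself. Every collision-free solution of this finite-dimensional system is approximated, uniformly on any finite time interval, by smooth unforced flows whose vorticity lies in arbitrarily small discs around the singular points. At first order this justifies the vortex--dipole equations of Yanovsky, Tur and Kulik. It also shows that the quadrupoles and higher multipoles excluded in their work do occur, provided all their moments are retained. The self-interaction is removed by assembling each multipole from tight vortex pairs which run rapidly along nested circles. For every order the limit system is Hamiltonian, with three integrals in involution.
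\end{abstract}

1. A point vortex is too singular to be substituted into the Euler equation, and its law of motion is obtained by discarding the self-induced velocity. This rule is justified by a limit theorem. Marchioro and Pulvirenti \cite{MP} proved that small blobs of smooth vorticity stay concentrated and follow the point vortex equations. The time of validity was later extended \cite{BM}, \cite{Meyer}, and the same equations were derived from viscous flows \cite{Gallay} and from shrinking rigid bodies \cite{GMS}.

For stronger singularities the situation has been different. Yanovsky, Tur and Kulik \cite{YTK} substituted derivatives of $\delta$-functions into the Euler equation. They obtained a Hamiltonian system of point vortices and point dipoles, and concluded that moving multipoles of higher order are impossible. The integrable problem of one vortex and one dipole was solved in \cite{KTY}, and further arguments against higher multipoles were given in \cite{TYK}. These derivations are formal, and even the dipole law has been debated \cite{LS}, \cite{LSN}. The reason is that two vortices $\pm|D|/h$ at distance $h$ travel with speed $|D|/2\pi h^2$, so the obvious approximation of a dipole escapes to infinity as $h\to0$. Finite dipoles, with the distance fixed by a constraint, were studied in \cite{TKN}. Holm and Jacobs \cite{HJ} found closed Hamiltonian equations for multipoles of all orders, but for a fluid with a regularized kernel. They pointed out that their equations blow up when the regularization is removed, and so cannot be expected to converge to those of \cite{YTK}. We know of no derivation of the equations of \cite{YTK} from smooth Euler flows.

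In this paper such a derivation is given, and it covers multipoles of every order. The construction uses two known facts. A tight, almost neutral vortex pair moves like a charged particle on a Larmor circle \cite{DGK}. A uniformly charged circle creates no field in its interior; the resulting gyro-averaged interaction is familiar in plasma theory \cite{BFH}. The new point is to use these facts to switch off the interaction inside a cluster of vortices while keeping the interaction between clusters. The averaging techniques are classical \cite{LM}, but all the estimates we need are proved below. The only result on the Euler equation that we quote, apart from global existence of smooth solutions, is the theorem of \cite{MP}.

\bigskip

2. Let us first write the limit equations and state the result. We identify the plane with $\mathbb{C}$, and a dot denotes the Euclidean scalar product. The Euler equation for the vorticity is
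\begin{equation}\label{euler}
\frac{\partial\omega}{\partial t}+V\cdot\nabla\omega=0,\qquad V=K*\omega,\qquad K(x)=\frac{ix}{2\pi|x|^2}=\frac{i}{2\pi\bar x}.
\end{equation}
Fix $n\ge1$. A multipole of order at most $n$ at the point $x_a$ is a distribution $\omega_a$ of the form
\begin{equation}\label{mult}
\langle\omega_a,f\rangle=\sum_{|\beta|\le n}\frac{M_a^\beta}{\beta!}\,\partial^\beta f(x_a).
\end{equation}
Here $\beta$ is a multi-index, and $M_a^\beta=\langle\omega_a,(x-x_a)^\beta\rangle$ are arbitrary real moments. Take $N$ multipoles at distinct points. The velocity $V_a=\sum_{b\ne a}K*\omega_b$ is smooth near $x_a$, and we require that it transports $\omega_a$:
\begin{equation}\label{transp}
\frac{d}{dt}\langle\omega_a,f\rangle=\langle\omega_a,V_a\cdot\nabla f\rangle .
\end{equation}
This is achieved by the closed system of ordinary differential equations
\begin{equation}\label{sys}
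\dot x_a=V_a(x_a),\qquad
\dot M_a^\beta=\big\langle\omega_a,\,(V_a-V_a(x_a))\cdot\nabla(x-x_a)^\beta\big\rangle,\quad|\beta|\le n .
\end{equation}
Indeed, by (\ref{mult}) and (\ref{sys}) the left side of (\ref{transp}) equals
\[
\langle\omega_a,V_a(x_a)\cdot\nabla f\rangle+\langle\omega_a,(V_a-V_a(x_a))\cdot\nabla f_n\rangle,
\]
where $f_n$ is the Taylor polynomial of $f$ of degree $n$ at $x_a$. One may replace $f_n$ by $f$, because $(V_a-V_a(x_a))\cdot\nabla(f-f_n)=O(|x-x_a|^{n+1})$. System (\ref{sys}) has the structure found in \cite{HJ}, with the true kernel $K$ and without self-interaction.

For $n=2$ write $\omega_a=(\Gamma+D_i\partial_i+\mu_{ij}\partial_i\partial_j)\delta_{x_a}$ with a symmetric tensor $\mu$. Dropping the index $a$, we get $\dot\Gamma=0$ and
\begin{equation}\label{quad}
\dot x=V,\qquad
\dot D_k=D_i\partial_iV_k-\mu_{ij}\partial_i\partial_jV_k,\qquad
\dot\mu_{jk}=\mu_{ij}\partial_iV_k+\mu_{ik}\partial_iV_j .
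\end{equation}
For $\mu=0$ this contains the vortex--dipole system of \cite{YTK}, up to the normalization of $D$. The quadrupoles of \cite{YTK} are traceless and carry no dipole moment. By (\ref{quad}), neither property survives in a general flow. This explains why the equations obtained there are overdetermined.

Let $\|\cdot\|$ be the norm of the Sobolev space $H^{-n-3}(\mathbb{R}^2)$. We use only that this is a Hilbert space and that $\|f\|_{C^{n+1}}\le C\|f\|_{H^{n+3}}$. The main result is the following.

\medskip

\textit{Let $n,N\ge1$, and take any solution of (\ref{sys}) on $[0,T]$ with distinct points $x_a(t)$. For every $\eta>0$ there is a smooth solution $\omega^\eta$ of the Euler equation (\ref{euler}) such that, for all $t\in[0,T]$,}
\begin{equation}\label{main}
\operatorname{supp}\omega^\eta(t)\subset\bigcup_{a=1}^N\{|x-x_a(t)|<\eta\},\qquad
\Big\|\omega^\eta(t)-\sum_{a=1}^N\omega_a(t)\Big\|\le\eta .
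\end{equation}

\medskip

Testing (\ref{main}) with cut-off polynomials shows that all local moments of $\omega^\eta$ converge as $\eta\to0$. Testing it with cut-off derivatives of $K$ shows that the velocity converges to $\sum_aK*\omega_a$, with all spatial derivatives, uniformly on $\{(x,t):\min_a|x-x_a(t)|\ge\rho\}$ for each $\rho>0$.

The proof occupies parts 3--6. If all $\omega_a(0)$ vanish there is nothing to prove, so we exclude this case.

\bigskip

3. The first step is to replace each multipole by a small group of vortices which, by decree, do not interact with each other. In this part the constants do not depend on the size $h$ of the group.

Let $y_1=0,y_2,\dots,y_{n_*}$ be the points of the plane with nonnegative integer coordinates whose sum is at most $n$. Interpolation at these points by polynomials of degree at most $n$ is uniquely solvable. Let $P_\alpha$ be the corresponding Lagrange polynomials, and put
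\[
\gamma_{a\alpha}=\Big\langle\omega_a(0),P_\alpha\Big(\frac{x-x_a(0)}h\Big)\Big\rangle=O(h^{-n}),\qquad
\xi_{a\alpha}(0)=x_a(0)+hy_\alpha .
\]
At $t=0$ the measure $\tilde\omega_a=\sum_\alpha\gamma_{a\alpha}\delta_{\xi_{a\alpha}}$ has the same moments as $\omega_a$ up to order $n$. Let its points move according to
\begin{equation}\label{cross}
\dot\xi_{a\alpha}=\tilde V_a(\xi_{a\alpha}),\qquad\tilde V_a=\sum_{b\ne a}K*\tilde\omega_b .
\end{equation}

To compare (\ref{cross}) with (\ref{sys}), put $X_a=\xi_{a1}$ and $\hat M_a^\beta=\langle\tilde\omega_a,(x-X_a)^\beta\rangle$ for $|\beta|\le n$. Let $\hat\omega_a$ be the multipole (\ref{mult}) with these data, and $\hat V_a=\sum_{b\ne a}K*\hat\omega_b$. Choose $d>0$ so that $|x_a(t)-x_b(t)|\ge5d$ for $a\neq b$ and $t\in[0,T]$. Let $B_a$ be the disc of radius $2d$ about $x_a(t)$. As long as
\begin{equation}\label{adm}
|X_a-x_a|\le d,\qquad|\hat M_a^\beta-M_a^\beta|\le1
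\end{equation}
for all $a$ and $\beta$, every derivative of $\hat V_a$ is uniformly bounded in $B_a$. The right side of (\ref{sys}) is uniformly Lipschitz on the set (\ref{adm}). Let $\kappa-1$ be a bound for $|\nabla\hat V_a|$ in $B_a$, and put $R_0=2ne^{\kappa T}$.

Take $h<d/R_0$. Let $[0,T']\subset[0,T]$ be the largest interval on which (\ref{adm}) holds and $|\xi_{a\alpha}-X_a|\le R_0h$. On this interval Taylor's formula gives
\begin{equation}\label{tay}
|\langle\tilde\omega_a-\hat\omega_a,f\rangle|\le Ch^{-n}(R_0h)^{n+1}\sup_{B_a}|\nabla^{n+1}f|\le Ch\sup_{B_a}|\nabla^{n+1}f| .
\end{equation}
Applying this to $K$ and its derivatives, we find that $\tilde V_a-\hat V_a=O(h)$ in $C^{n+1}(B_a)$. For small $h$ we therefore have $|\nabla\tilde V_a|\le\kappa$ in $B_a$, and so
\[
|\xi_{a\alpha}-X_a|\le nhe^{\kappa t}\le R_0h/2 .
\]
Further, (\ref{cross}) gives the exact equations
\[
\dot X_a=\tilde V_a(X_a),\qquad
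\frac{d\hat M_a^\beta}{dt}=\big\langle\tilde\omega_a,(\tilde V_a-\tilde V_a(X_a))\cdot\nabla(x-X_a)^\beta\big\rangle .
\]
By (\ref{tay}), tildes can be replaced by hats with an error $O(h)$. Thus $(X_a,\hat M_a^\beta)$ solves (\ref{sys}) up to $O(h)$, with the same initial data as $(x_a,M_a^\beta)$. By Gronwall's inequality the two differ by $O(h)$. For small $h$ all the conditions defining $T'$ are then strict, so $T'=T$. We have obtained, with a constant $R$ independent of $h$,
\begin{equation}\label{step1}
|\xi_{a\alpha}(t)-x_a(t)|\le Rh,\qquad\|\tilde\omega_a(t)-\omega_a(t)\|\le Ch,\qquad0\le t\le T .
\end{equation}

\bigskip

4. Next we build a genuine system of point vortices in which the interaction omitted in (\ref{cross}) disappears on average. Its element is a pair of vortices with circulations and positions
\begin{equation}\label{pair}
\frac{\Gamma(1+\varepsilon)}{\varepsilon}\ \text{ at }\ z^+=c+Z,\qquad
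-\frac\Gamma\varepsilon\ \text{ at }\ z^-=c+(1+\varepsilon)Z .
\end{equation}
The total circulation is $\Gamma$ and the centre of vorticity is $c$. An isolated pair keeps $c$ and $r=|Z|$ fixed, while $Z=re^{i\theta}$ turns with the angular velocity $\Gamma/2\pi\varepsilon^2r^2$. For small $\varepsilon$ the pair therefore runs rapidly along the circle with centre $c$ and radius $r$.

The vorticity of the pair acts on a function $f$ as $\Gamma[f(z^+)-(f(z^-)-f(z^+))/\varepsilon]$. Up to an error $O(|\Gamma|\varepsilon r^2)$ in the norm $\|\cdot\|$, it equals $\Gamma W(c,Z)$, where
\begin{equation}\label{W}
\begin{aligned}
\langle W(c,Z),f\rangle&=f(c+Z)-Z\cdot\nabla f(c+Z)\\
&=\sum_{s=0}^n\frac{1-s}{s!}(Z\cdot\nabla)^sf(c)+O\big(r^{n+1}\|f\|_{C^{n+1}}\big).
\end{aligned}
\end{equation}
For bounded $Z$, the distribution $W$ is a Lipschitz function of $(c,Z)$ in the norm $\|\cdot\|$. Let $A(c,r)$ be the mean of $W(c,re^{i\theta})$ over $\theta$.

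The construction rests on the formula
\begin{equation}\label{shell}
\frac1{2\pi}\int_0^{2\pi}K(x-re^{i\theta})\,d\theta=
\begin{cases}K(x),&|x|>r,\\0,&|x|<r,\end{cases}
\end{equation}
which follows by expanding $1/(\bar x-re^{-i\theta})$ in a geometric series. On average, the pair looks from outside like a vortex at $c$, and inside its circle it induces nothing.

We shall replace each vortex of part 3 by many concentric pairs. Put $\sigma_p=1+p/2n$ for $p=0,\dots,n$, and define weights $w_p$ by the Vandermonde system
\[
\sum_pw_p=1,\qquad\sum_pw_p\sigma_p^s=0\quad(1\le s\le n).
\]
Explicitly, $w_p=\prod_{p'\ne p}\sigma_{p'}/(\sigma_{p'}-\sigma_p)\ne0$. By (\ref{W}),
\begin{equation}\label{rich}
\Big\|\sum_pw_pA(c,\sigma_p\rho)-\delta_c\Big\|\le C\rho^{n+1}.
\end{equation}

Let $m$ be a large integer. Introduce one pair for every quadruple $(a,\alpha,p,q)$ with $\gamma_{a\alpha}\ne0$, $0\le p\le n$ and $1\le q\le m$. Number the pairs by $j=1,\dots,L$, where $L$ is proportional to $m$, and let $a(j)$ be the multipole to which the pair $j$ belongs. Its circulation, reference centre and reference radius are
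\begin{equation}\label{rings}
\Gamma_j=\frac{\gamma_{a\alpha}w_p}m,\qquad c_j^0(t)=\xi_{a\alpha}(t),\qquad
r_j^0=3^\alpha Rh\,\sigma_p\Big(1+\frac q{6nm}\Big).
\end{equation}
Since $\gamma_{a\alpha}=O(h^{-n})$, it follows from (\ref{step1}) and (\ref{rich}) that
\begin{equation}\label{mean}
\Big\|\sum_j\Gamma_jA(c_j^0(t),r_j^0)-\sum_a\omega_a(t)\Big\|\le C_0h,
\end{equation}
with $C_0$ independent of $h$ and $m$.

Let us check the mutual position of the reference circles. Their radii satisfy $3^\alpha Rh\le r_j^0\le2\cdot3^\alpha Rh$, and there are three cases.

(a) Circles with the same $a$ and $\alpha$ are concentric, and their radii differ by at least $Rh/2nm$.

(b) For circles with the same $a$ and different $\alpha$, the radii differ by at least $3Rh$ and the centres by at most $2Rh$. Hence they are nested, with a gap of at least $Rh$.

(c) All circles of the multipole $a$ lie within the distance $R_1h$ of $x_a(t)$, where $R_1=(1+2\cdot3^{n_*})R$. We take $R_1h<d$. Then circles with different $a$ lie outside each other, at a distance of at least $3d$.

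In all cases the distance between two circles is at least $g/m$, where $g=Rh/2n$.

From now on $h$ is fixed. Constants may depend on $h$, but not on $m$, on the numbers of the pairs, on $t\in[0,T]$ or on the initial data chosen below. In particular, $|\Gamma_j|\le C/m$ and $\sum_j|\Gamma_j|\le C$.

It remains to choose the frequencies. Put $\Lambda_j=(3Lm^2+j)\operatorname{sign}\Gamma_j$, and define $\varepsilon_j>0$ by
\begin{equation}\label{freq}
\Omega_j(r_j^0)=m^{24}\Lambda_j,\qquad\text{where}\quad\Omega_j(r)=\frac{\Gamma_j}{2\pi\varepsilon_j^2r^2}.
\end{equation}
Then $3m^3\le|\Lambda_j|\le Cm^3$ and $\varepsilon_j\le Cm^{-14}$. For $j\neq k$ and integer vectors $l=(l_1,l_2)$, with $|l|=\max(|l_1|,|l_2|)$, we have
\begin{equation}\label{nonres}
|l_1\Lambda_j+l_2\Lambda_k|\ge1\qquad\text{if}\quad0<|l|\le m^2 .
\end{equation}
To see this, absorb the signs into $l$. If $l_1+l_2\ne0$, the term $3Lm^2(l_1+l_2)$ exceeds $l_1j+l_2k$ in modulus. Otherwise the expression equals $l_1(j-k)\ne0$.

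\bigskip

5. Let the $2L$ vortices now move according to the ordinary point vortex equations, with all interactions present. Write $Z_j=r_je^{i\theta_j}$, and collect the slow variables in the vector $Y=(c_j,r_j)_{j\le L}$, with the norm $|Y|=\max_j\max(|c_j|,|r_j|)$. Put
\[
Y^0(t)=(c_j^0(t),r_j^0)_{j\le L},\qquad Q(\rho)=\{Y:|Y-Y^0(0)|\le\rho\}.
\]
We take any $Y(0)\in Q(m^{-6})$ and any initial phases. The aim is to compare the motion with the flow $S^t$ of the system
\begin{equation}\label{avsys}
\dot c_j=\sum_{k:\,a(k)\ne a(j)}\Gamma_kK(c_j-c_k),\qquad\dot r_j=0 .
\end{equation}
By (\ref{cross}) and (\ref{rings}), $Y^0(t)$ solves (\ref{avsys}). In the region $|Y-Y^0(t)|\le d$, the right side of (\ref{avsys}) has a Lipschitz constant $\kappa_1$ independent of $m$.

Consider the motion as long as it stays in the tube
\begin{equation}\label{tube}
|Y(t)-Y^0(t)|\le2e^{\kappa_1T}m^{-6}.
\end{equation}
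For large $m$ the circles then keep their mutual position. The segments $[z_j^+,z_j^-]$ of different pairs are at least $g/2m$ apart, so there are no collisions. All derivatives of $K$ of order $s$ that occur below are $O(m^{s+1})$.

Let $U_j$ be the velocity induced by all pairs except the $j$-th. From (\ref{pair}) and the antisymmetry of $K$ we get exactly
\[
\dot c_j=U_j(z_j^+)-\frac{U_j(z_j^-)-U_j(z_j^+)}{\varepsilon_j},\qquad
\dot Z_j=i\Omega_j(r_j)Z_j+\frac{U_j(z_j^-)-U_j(z_j^+)}{\varepsilon_j}.
\]
Replace the difference quotients by derivatives, both here and in the expression for $U_j$. The error involves at most third derivatives of $K$, so it is $O(m^{-14}m^4)$. We obtain
\begin{equation}\label{slow}
\begin{gathered}
\dot c_j=\sum_{k\ne j}\Gamma_kF_{jk}+O(m^{-10}),\qquad
\dot r_j=\sum_{k\ne j}\Gamma_kG_{jk}+O(m^{-10}),\\
\dot\theta_j=\Omega_j(r_j)+O(m^3).
\end{gathered}
\end{equation}
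Here, with $\zeta_{jk}=c_j+r_je^{i\theta_j}-c_k-r_ke^{i\theta_k}$,
\begin{align*}
F_{jk}&=(1-r_j\partial_{r_j})(1-r_k\partial_{r_k})\,K(\zeta_{jk}),\\
G_{jk}&=r_j\partial_{r_j}(1-r_k\partial_{r_k})\,\big[e^{i\theta_j}\cdot K(\zeta_{jk})\big].
\end{align*}
The derivatives of order $s\ge0$ of $F_{jk}$ and $G_{jk}$ are $O(m^{s+3})$. In particular, $\dot Y=O(m^3)$.

Let us compute the means over $\theta_j$ and $\theta_k$.

If $a(j)=a(k)$, the circles are nested. Averaging first over the angle of the outer circle, we see from (\ref{shell}) that the mean of $K(\zeta_{jk})$ is zero. If $a(j)\ne a(k)$, two applications of (\ref{shell}) give the mean $K(c_j-c_k)$. In both cases the result does not change under small variations of the radii, so $F_{jk}$ has the same mean.

The mean of $e^{i\theta_j}\cdot K(\zeta_{jk})$ over $\theta_j$ is proportional to the flux of a point vortex field through a circle, which is zero. Hence $G_{jk}$ has zero mean.

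Thus the means in (\ref{slow}) form exactly the right side of (\ref{avsys}).

To estimate the oscillating part, let $\Phi$ be one of the functions $F_{jk}$, $G_{jk}$, and expand it as
\[
\Phi=\sum_{l\in\mathbb{Z}^2}\Phi_l(Y)e^{i\chi_l},\qquad\chi_l=l_1\theta_j+l_2\theta_k .
\]
Fifteen integrations by parts in an angle give $|\Phi_l|\le Cm^{18}|l|^{-15}$. So the harmonics with $|l|>m^2$ contribute $O(m^{18}m^{-26})=O(m^{-8})$.

For $0<|l|\le m^2$ put $\lambda_l=l_1\Omega_j(r_j)+l_2\Omega_k(r_k)$. In the tube (\ref{tube}) this differs from $m^{24}(l_1\Lambda_j+l_2\Lambda_k)$ by $O(m^2m^{27}m^{-6})=O(m^{23})$. By (\ref{nonres}), $|\lambda_l|\ge m^{24}/2$ for large $m$. Along the motion
\[
\Phi_l=O(m^3),\qquad\dot\Phi_l=O(m^7),\qquad\dot\lambda_l=O(m^{32}),\qquad\dot\chi_l-\lambda_l=O(m^5).
\]
We use the identity
\[
\Phi_le^{i\chi_l}=\frac d{dt}\Big(\frac{\Phi_le^{i\chi_l}}{i\lambda_l}\Big)
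-e^{i\chi_l}\frac d{dt}\Big(\frac{\Phi_l}{i\lambda_l}\Big)
-\Phi_le^{i\chi_l}\,\frac{\dot\chi_l-\lambda_l}{\lambda_l}.
\]
The time integrals of the three terms are $O(m^{-21})$, $O(m^{-13})$ and $O(m^{-16})$. There are $O(m^4)$ such harmonics. Altogether,
\[
\int_0^t(\Phi-\Phi_0)\,dt'=O(m^{-8}).
\]

Since $\sum_k|\Gamma_k|\le C$, the vector $Y(t)$ satisfies the integral form of (\ref{avsys}) up to $O(m^{-8})$. Gronwall's inequality gives
\begin{equation}\label{close}
|Y(t)-S^tY(0)|\le Cm^{-8}.
\end{equation}
On the other hand, $|S^tY(0)-Y^0(t)|\le e^{\kappa_1T}m^{-6}$. For large $m$ the motion therefore never reaches the boundary of the tube. We conclude that the point vortex solution exists on $[0,T]$ without collisions, and that (\ref{tube}) and (\ref{close}) hold there, whatever the initial phases.

\bigskip

6. So far we control the circles, but not the positions of the pairs on them. By (\ref{tube}), the vorticity $\omega^{\rm pv}$ of the point vortex system is
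\begin{equation}\label{split}
\omega^{\rm pv}(t)=\sum_j\Gamma_jA(c_j^0(t),r_j^0)+E_t(\theta(t))+O(m^{-6})
\end{equation}
in the norm $\|\cdot\|$, where
\[
E_t(\theta)=\sum_j\Gamma_j\big[W(c_j^0(t),r_j^0e^{i\theta_j})-A(c_j^0(t),r_j^0)\big].
\]
For $n=1$, formula (\ref{W}) shows that $\|E_t\|$ is at most an $h$-independent constant times $h$, for all phases. For $n\ge2$ the fluctuation is not small when the phases line up. We now show that for most initial data this never happens on $[0,T]$.

First let $t$ be fixed, and let $\theta$ be uniformly distributed on the torus $\mathbb{T}^L$. Then $E_t$ is a sum of $L$ independent vectors in a Hilbert space, with zero means and norms at most $C/m$. Expand $\|E_t\|^{120}$ into products of $60$ scalar products. A term in which some index occurs exactly once has zero mean. Each remaining term contains at most $60$ different indices, so there are at most $CL^{60}$ of them. Hence the mean of $\|E_t\|^{120}$ is at most $Cm^{-60}$. By Chebyshev's inequality the set
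\[
\mathcal{E}_t=\{\theta:\|E_t(\theta)\|>m^{-1/4}\}
\]
has normalized measure at most $Cm^{-30}$.

The true phases $\theta_j(t)$ need not be independent, but conservation of phase volume is enough. The point vortex flow preserves Lebesgue measure. The change of variables (\ref{pair}) is linear, so the flow preserves the measure $\prod_jd^2c_j\,r_jdr_j\,d\theta_j$. Let $\mathbb{P}$ be this measure normalized on $Q(m^{-6})\times\mathbb{T}^L$.

The flow $S^t$ preserves $\prod_jd^2c_j\,r_jdr_j$, because $K$ is divergence-free. Applying Gronwall's inequality backwards in time to (\ref{close}), we get
\[
Y(t)\in S^tQ(\rho'),\qquad\rho'=m^{-6}(1+Cm^{-2}).
\]
So the initial data for which $\theta(t)\in\mathcal{E}_t$ are mapped into $S^tQ(\rho')\times\mathcal{E}_t$. The volume of $Q(\rho)$ equals $\prod_j2\pi r_j^0\rho^3$, and $L\le Cm$. Therefore
\begin{equation}\label{prob}
\mathbb{P}\{\theta(t)\in\mathcal{E}_t\}\le(1+Cm^{-2})^{3L}\,Cm^{-30}\le Cm^{-30}.
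\end{equation}

Apply (\ref{prob}) at the $O(m^{28})$ times of a grid with step $m^{-28}$. Outside a set of probability $Cm^{-2}$ we have $\|E_t(\theta(t))\|\le m^{-1/4}$ at all these times. Since $\dot\theta_j=O(m^{27})$, the vector $E_t(\theta(t))$ changes by at most $C/m$ between neighbouring grid times. Together with (\ref{mean}) and (\ref{split}) this gives
\begin{equation}\label{pv}
\sup_{0\le t\le T}\Big\|\omega^{\rm pv}(t)-\sum_a\omega_a(t)\Big\|\le C_0h+Cm^{-1/4}
\end{equation}
for all initial data in $Q(m^{-6})\times\mathbb{T}^L$, except a fraction $O(m^{-2})$. For large $m$ all the vortices lie within $2R_1h$ of the points $x_a(t)$.

Given $\eta$, we choose first $h$ and then $m$, so that $2R_1h$ and the right side of (\ref{pv}) are below $\eta/2$ and the exceptional fraction is less than one. We fix one initial configuration satisfying (\ref{pv}).

The last step is the theorem of Marchioro and Pulvirenti \cite{MP} (see also \cite{BM}), in the following form. Take a solution of the point vortex equations, with nonzero circulations of any signs, which has no collisions on $[0,T]$. Replace each vortex at $t=0$ by a smooth blob of one sign with the same circulation, supported within the distance $\rho$ of the vortex and bounded by $C\rho^{-2}$. Then for every $\rho_1>0$ and all sufficiently small $\rho$, each blob stays during the Euler evolution within the distance $\rho_1$ of the corresponding point vortex, for all $t\in[0,T]$.

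We apply this to our fixed system of $2L$ vortices. Each blob keeps its sign and circulation, so the smooth vorticity differs from $\omega^{\rm pv}(t)$, in the norm $\|\cdot\|$, by at most $\rho_1$ times a constant depending only on this system. Taking $\rho_1$ small enough we obtain (\ref{main}). This completes the proof.

\bigskip

7. We finish with the meaning of the result and the general properties of system (\ref{sys}).

Statement (\ref{main}) says that every multipole motion is realized by smooth flows. It does not say that every concentrated flow follows (\ref{sys}); the ordinary vortex pair of part 1 is a counterexample. Nor is it claimed that the limit is itself a weak solution of (\ref{euler}). The integral of $|\omega^\eta|$ is unbounded as $\eta\to0$, which is unavoidable when the limit is not a measure.

The moments which produce no velocity outside the singular point are true dynamical variables. For example, the multipole $\mu_0\Delta\delta_{x_a}$ induces no flow away from $x_a$. Near a point vortex, (\ref{quad}) gives $\dot\mu_{jk}=\mu_0(\partial_jV_k+\partial_kV_j)\neq0$ at $t=0$ if $\mu_0\ne0$, and a visible quadrupole appears. By (\ref{main}), two families of smooth flows can thus have the same limiting initial velocity away from the singular points and different limiting velocities at later times.

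The Hamiltonian structure found in \cite{YTK} for vortices and dipoles, and in \cite{HJ} for regularized multipoles, holds for (\ref{sys}) at every order. Put
\[
H=-\frac1{4\pi}\sum_{a\ne b}\big\langle\omega_a\otimes\omega_b,\ln|x-x'|\big\rangle,\qquad
[f,f']=\partial_1f\,\partial_2f'-\partial_2f\,\partial_1f'.
\]
The derivative $\psi_a=\delta H/\delta\omega_a$ is the stream function of $V_a$, so $V_a\cdot\nabla f=[f,\psi_a]$. For functionals of $\omega_1,\dots,\omega_N$ introduce the vorticity bracket \cite{MW}
\[
\{\mathcal{A},\mathcal{B}\}=\sum_a\Big\langle\omega_a,\Big[\frac{\delta\mathcal{A}}{\delta\omega_a},\frac{\delta\mathcal{B}}{\delta\omega_a}\Big]\Big\rangle .
\]
Then (\ref{transp}) takes the form $\dot{\mathcal{A}}=\{\mathcal{A},H\}$, and $H$ is conserved. By the antisymmetry of $K$,
\[
\frac d{dt}\sum_a\langle\omega_a,f\rangle=\frac12\sum_{a\ne b}\big\langle\omega_a\otimes\omega_b,\,K(x-x')\cdot(\nabla f(x)-\nabla f(x'))\big\rangle .
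\]
The right side vanishes for linear $f$ and for $f=|x|^2$. This gives the integrals
\[
I_1+iI_2=\sum_a\langle\omega_a,x\rangle,\qquad J=\sum_a\langle\omega_a,|x|^2\rangle .
\]
In the notation of (\ref{quad}), a multipole contributes $\Gamma|x|^2-2D\cdot x+2\mu_{ii}$ to $J$. So the trace, which was excluded in \cite{YTK}, is the internal angular impulse of the singularity. The brackets of the integrals are
\[
\{I_1,I_2\}=\sum_a\langle\omega_a,1\rangle,\qquad\{I_1,J\}=2I_2,\qquad\{I_2,J\}=-2I_1 .
\]
Hence $H$, $J$ and $I_1^2+I_2^2$ are in involution for multipoles of any order. For one vortex and one dipole this is the integrable case of \cite{YTK}, \cite{KTY}. By (\ref{main}), each of its solutions, on any finite time interval free of collisions, is a limit of smooth flows of an ideal fluid.

\end{document}
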